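\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Expect}{\mathsf{E}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clN}{\mathcal{N}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\clV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\gge}{\succcurlyeq}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title{The Minimax Delay of Robust Quickest Change Detection under Huber Contamination in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two standard examples in minimax robust change detection are the Gaussian mean shift and Huber's $\eps$-contamination classes. This paper combines them in dimension $d$. The observations are independent $\eps$-contaminated Gaussian vectors whose nominal mean moves from zero to an unknown vector of length at least $\delta$. The false alarm probability is limited to $e^{-b}$ per observation. For $\delta\le1$ exceeding $\eps$ by a polylogarithmic factor, the minimax delay under the Lorden and Pollak criteria is shown to be
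\[
\frac{b+\sqrt{db}}{\delta^2}+\frac{d\eps^3}{\delta^4}
+\min\left\{\Big(\frac{d^2\eps^2b}{\delta^8}\Big)^{1/3},\
\frac{d\eps^2}{\delta^3}+\Big(\frac{d^4\eps^5b}{\delta^{12}}\Big)^{1/5}\right\}
\]
up to factors polylogarithmic in $db/\eps$. Each of the five terms governs the delay for some parameter values. The same expression is the sample complexity of Gaussian mean testing in Huber's model, which settles a problem of Canonne, Hopkins, Li, Liu and Narayanan. Their conjecture that i.i.d.\ contamination is strictly weaker than oblivious contamination is true, but the rate they suggested is not attainable. The least favorable contamination repeats a finite set of outliers. The optimal test uses the repetitions to find a subspace that contains part of the signal.
\end{abstract}

\section{Introduction}

A quickest change detection procedure watches a stream of observations. It must raise an alarm soon after their distribution changes, and only rarely before. When both distributions are known, Page's CUSUM test \cite{page} is exactly optimal under Lorden's criterion \cite{lorden,mous}, and nearly optimal rules are known under Pollak's criterion \cite{pollak}. Unnikrishnan, Veeravalli and Meyn \cite{uvm} brought Huber's minimax theory \cite{huber} to this problem. They showed that if the two uncertainty classes are jointly stochastically bounded, then the CUSUM test for a pair of least favorable distributions (LFDs) is minimax in Lorden's sense. Their examples are a scalar Gaussian mean shift of unknown size, and the $\eps$-contamination of two known Gaussian laws.

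In this paper we treat the two uncertainties together, for observations in $\mathbb R^d$ and a shift of unknown direction. No single pair of LFDs describes this problem. Later work has relaxed stochastic boundedness and covered other classes \cite{molloy,xie,ram}, but it concerns fixed classes as the false alarm rate $e^{-b}$ tends to zero. In that limit the delay here is of order $b/\delta^2$, and the dimension does not appear. Dimension-dependent guarantees are available without contamination \cite{cws}. With contamination, Tang, Chen, Li and Yu \cite{tang} obtained nearly matching bounds for scalar observations and an efficient procedure for vectors. To our knowledge the minimax delay in high dimensions has not been determined.

The underlying fixed-sample problem is robust Gaussian mean testing \cite{dks,nar,chlln,lineykov}, where the answer depends on the adversary. We quote the rates for constant error probabilities, omitting logarithmic factors. An \emph{adaptive} adversary sees the data before corrupting them, and then $\sqrt d/\delta^2+d\eps^2/\delta^4$ observations are necessary and sufficient \cite{nar,chlln}. An \emph{oblivious} adversary chooses $\eps n$ outliers jointly, without seeing the data. For this model Canonne, Hopkins, Li, Liu and Narayanan \cite{chlln} found the rate
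\begin{equation}\label{eq:obl}
\frac{\sqrt d}{\delta^2}+\frac{d\eps^3}{\delta^4}
+\min\left\{\frac{(d\eps)^{2/3}}{\delta^{8/3}},\ \frac{d\eps}{\delta^2}\right\}.
\end{equation}
In Huber's model, which is the one used in \cite{uvm}, the outliers are i.i.d. For it they proved that the first two terms of (\ref{eq:obl}) are a lower bound. They conjectured that Huber's model is strictly easier than the oblivious one. They observed that an upper bound matching those two terms would prove this, and left the problem open.

We determine the rate in Huber's model at every confidence level, and with it the minimax delay. The conjectured separation holds, but the suggested upper bound is false. The rate contains two new terms, which have a common origin. To cancel the shift $\mu$, the outliers must lean in the direction $-\mu$. To avoid being found as a cluster, they must also be nearly orthogonal to each other. Only about $d\eps^2/\delta^2$ vectors of the usual length can do both, so an i.i.d.\ adversary is forced to repeat itself. The repeated outliers can be identified, and their span contains a part of $\mu$. We prove that this is the detector's only gain over (\ref{eq:obl}).

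Two ideas come from \cite{chlln}: hiding outliers by correlating them with each other, and testing the variance of their inner products with the sample sum. Our lower bound also uses the second moment method \cite{ingster}, the matching of Poisson mixtures by polynomial duality \cite{vv,wy}, and the conversion of a coupling into a divergence bound by adding Gaussian noise, as in \cite{bgl}. The proofs rely only on standard inequalities.

Section \ref{sec:prob} formulates the problem. Section \ref{sec:main} states the results and describes the tests and the least favorable distributions. Section \ref{sec:ex} gives examples and Section \ref{sec:concl} concludes. The proofs are in the appendix.

\section{Problem Statement}\label{sec:prob}

The observations $X_1,X_2,\ldots\in\mathbb R^d$ are independent. They have law $\nu_0$ before an unknown time $\lambda$, and law $\nu_1$ from that time on. We write $\Prob_\lambda$ and $\Expect_\lambda$ for probability and expectation, with $\lambda=\infty$ when there is no change. For $\mu\in\mathbb R^d$ and $0<\eps<1$ let
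\[
\clP(\mu)=\{(1-\eps)\clN(\mu,I)+\eps H:\ H\text{ a probability distribution on }\mathbb R^d\}.
\]
The uncertainty classes for $\nu_0$ and $\nu_1$ are
\[
\clP_0=\clP(0),\qquad \clP_1=\bigcup_{|\mu|\ge\delta}\clP(\mu),
\]
where $|\cdot|$ is the Euclidean norm. The contaminating laws before and after the change need not be related.

A procedure is a stopping time $\tau$, possibly randomized, and $\mathcal F_t$ denotes the information available at time $t$. The Lorden and Pollak delays are
\[
\mathrm{WDD}(\tau)=\sup_{\lambda}\operatorname{ess\,sup}\Expect_\lambda[(\tau-\lambda+1)^+\mid\mathcal F_{\lambda-1}],
\qquad
J(\tau)=\sup_\lambda\Expect_\lambda[\tau-\lambda+1\mid\tau\ge\lambda].
\]
The false alarm constraint is
\begin{equation}\label{eq:far}
\Prob_\infty(\tau\le t)\le\alpha t\qquad\text{for all }t\ge1\text{ and all }\nu_0\in\clP_0 .
\end{equation}
Let $\mathrm{WDD}^*$ and $J^*$ be the infima, over procedures satisfying (\ref{eq:far}), of the largest delay over $\clP_0\times\clP_1$.

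Condition (\ref{eq:far}) implies $\Expect_\infty\tau\ge1/(2\alpha)$, so our upper bound also holds under the mean-time constraint of \cite{uvm}. Our lower bound is claimed only under (\ref{eq:far}). The mean time to false alarm can be large even when an early false alarm is almost certain \cite{lai,mei}, and a procedure could use its rare long runs to learn $H$.

The associated testing problem is to decide between $\clP_0$ and $\clP_1$ from i.i.d.\ observations. For $b\ge1$, let $N^*(b)$ be the least sample size for which some test has size at most $e^{-b}$ on $\clP_0$ and power at least $2/3$ on $\clP_1$.

\section{Robust change detection}\label{sec:main}

\subsection{Minimax delay}

Put $L=\log(3db/\eps)$ and
\[
n_1=\frac{b+\sqrt{db}}{\delta^2},\quad
n_2=\frac{d\eps^3}{\delta^4},\quad
n_3=\Big(\frac{d^2\eps^2b}{\delta^8}\Big)^{1/3},\quad
n_4=\frac{d\eps^2}{\delta^3},\quad
n_5=\Big(\frac{d^4\eps^5b}{\delta^{12}}\Big)^{1/5},
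\]
\[
n^\circ=n_1+n_2+\min\{n_3,\ n_4+n_5\}.
\]

\begin{theorem}\label{thm:test}
There are absolute constants $A$ and $C$ such that, for all $d\ge1$, $b\ge1$ and $\eps L^A\le\delta\le1$,
\[
L^{-C}n^\circ\le N^*(b)\le L^Cn^\circ .
\]
\end{theorem}

\begin{theorem}\label{thm:qcd}
Let $b=\log(1/\alpha)\ge1$, and suppose that
\begin{enumerate}
\item[(i)] $\eps L^A\le\delta\le1$, with $A$ as in Theorem \ref{thm:test};
\item[(ii)] $\alpha n^\circ\le1/10$.
\end{enumerate}
Then, for an absolute constant $C$,
\[
L^{-C}n^\circ\le J^*\le\mathrm{WDD}^*\le L^Cn^\circ .
\]
\end{theorem}

The classes intersect when $\delta\le\eps$, so the lower bound on $\delta$ is necessary apart from the power of $L$. Condition (ii) excludes the range in which an alarm raised without looking at the data is already fast enough.

We write $x\lle y$ for $x\le L^Cy$ with an absolute constant $C$. We write $x\ll y$ for $x\le L^{-C'}y$. In a hypothesis, $C'$ is a sufficiently large absolute constant. In a conclusion, it can be made as large as needed by enlarging the constants in the hypotheses. Since $\eps\le L^{-A}$ forces $L\ge A\log L$, we may treat $L$ as large.

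For a sample size $n$ define
\[
q=\frac{n\delta^2}{\eps d},\qquad \zeta=\frac{\delta^2q}{\eps}.
\]
Roughly, $q$ is the fraction of outliers that must be repetitions. We use the identities
\begin{equation}\label{eq:id}
\frac{n^2\delta^4}{d}=n\eps^2\zeta=q^2\eps^2d,\quad
\Big(\frac n{n_3}\Big)^3=\frac{n\eps^2\zeta^2}b,\quad
\frac n{n_4}=\frac{\delta q}\eps,\quad
\Big(\frac n{n_5}\Big)^5=\frac{\eps nq^2\zeta^2}b=\frac{q^5d\delta^2}b .
\end{equation}

\subsection{Robust tests}\label{sec:tests}

The tests use at most three batches of $n$ observations. Throughout this subsection we assume
\begin{equation}\label{eq:S}
b\le\eps n,\qquad\eps\ll\delta\le1,\qquad n\gg n_1+n_2,\qquad\log n=O(L).
\end{equation}
An event is \emph{typical} if its probability is $1-O(e^{-Lb})$.

Each test is designed for $\delta\le|\mu|\le2\delta$. To cover larger shifts, we run it on the observations $2^{-j}X_i+(1-4^{-j})^{1/2}Z_i$, with fresh standard Gaussian $Z_i$, for every $j\ge0$ with $2^j\delta\le10\sqrt d$. This maps $\clP(\mu)$ into $\clP(2^{-j}\mu)$. We also reject if more than half the observations have norm above $5\sqrt d$. By Hoeffding's inequality, this last test is typically correct for $\mu=0$ and for $|\mu|\ge10\sqrt d$. The total size grows by a factor $O(L)$.

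A batch is stored as the rows of an $n\times d$ matrix $X$. We write $X_J$ for the rows in $J$, $\|\cdot\|$ for the operator norm and $\one$ for the all-ones vector. For a large absolute constant $C_0$, put
\[
k=\lceil L\eps n\rceil,\qquad D=C_0(d+kL),\qquad\theta=C_0\sqrt{kL}.
\]
A set of indices is \emph{small} if it has at most $3k$ elements. The tests are built from two operations. Whenever a set is to be chosen, we take the first admissible one in a fixed order, or the empty set if there is none.

\emph{Trimming.} Choose a set $W$ of at least $n-k$ indices such that $\|X_J\|^2\le D$ for every small $J\subset W$. Set the other rows to zero, and call the result $\tX$. Let $S=\tX^{\top}\one$ be the sum of its rows.

\emph{Block deletion.} For two batches, form the matrix $\tX\tX'^{\top}$ of inner products. Choose sets $Q,Q'$ of at most $k$ indices such that, once the entries in $Q\times Q'$ are set to zero, every $k\times k$ submatrix has norm at most $2\theta\sqrt D$. Let $z(X,X')\in\mathbb R^n$ be the vector of row sums of the resulting matrix.

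It matters that only a block is deleted. Deleting whole rows on the evidence of the other batch could bias the statistics as much as an adaptive adversary does.

For the analysis, let $B$ be the set of contaminated indices in a batch. Let $G$ have i.i.d.\ $\clN(\mu,I)$ rows, independent of $B$ and of the outliers, with $X_i=G_i$ for $i\notin B$. Write
\[
G^{\top}\one=n\mu+\sqrt n\,\xi,\qquad E=\tX-G,\qquad U=E^{\top}\one .
\]
Thus $\xi$ is standard Gaussian and $S=n\mu+\sqrt n\,\xi+U$. Primes indicate other batches.

\begin{lemma}\label{lem:rows}
If $|\mu|\le2$, the following are typical. The matrix $E$ vanishes outside a set $J_0$ of at most $2k$ rows, and $\|E\|\le2\sqrt D$. Moreover,
\[
z(X,X')=GS'+E(n\mu+\sqrt n\,\xi')+R,
\]
where $R$ is supported on a small set and $|R|\lle k\sqrt D$.
\end{lemma}

The \emph{mean test} rejects if $\one^{\top}z(X,X')>n^2\delta^2/4$.

\begin{proposition}\label{prop:mean}
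Under (\ref{eq:S}), the mean test has size $O(Le^{-Lb})$. If also $n\gg d\eps/\delta^2$, its power is $1-O(e^{-Lb})$.
\end{proposition}

For smaller $n$ the outliers can cancel the shift. The next two tests detect the cancellation.

The \emph{variance test} computes
\[
V=\ip{z(X,X')}{z(X,X'')}-n\ip{S'}{S''},
\]
with each of the three batches in turn in the role of $X$. It rejects if the mean test does, or if some value of $V$ exceeds $s_0^2/4$, where $s_0^2=n^4\delta^4/(32k)$.

\begin{proposition}\label{prop:var}
Suppose that (\ref{eq:S}) holds, $\eps n\le d$, $n\delta^2\le2d$ and $n\gg n_3$. Then the variance test has size $O(Le^{-Lb})$ and power at least $2/3$.
\end{proposition}

The \emph{subspace test} works with the untrimmed batches. It chooses a set $F$ of at most $k$ indices such that
\begin{equation}\label{eq:flag}
\|X_J\Pi\|\le\theta\quad\text{for all }J\subset F^c\text{ with }|J|\le k,
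\end{equation}
whenever $\Pi$ is the orthogonal projection onto the span of at most $k$ rows of $X'$. It chooses $F'$ in the same way with the batches exchanged. Let $\clV$ be the span of the rows of $X_F$ and $X'_{F'}$.

The test then projects fresh observations onto $\clV$ and applies the mean test there, with $\delta$ replaced by $\delta'=\min\{\delta,\ \delta q/L^{C_1}\}$ for a suitable absolute constant $C_1$. It rejects if this test or the original mean test rejects. It uses four batches, which is the one exception to the count above.

\begin{proposition}\label{prop:sub}
Suppose that (\ref{eq:S}) holds, $\eps n\le d$, $n\gg n_4+n_5$ and $q\sqrt{\eps n}\gg1$. Then the subspace test has size $O(L^2e^{-Lb})$ and power at least $2/3$.
\end{proposition}

\subsection{Least favorable distributions}\label{sec:lfd}

The role of the LFDs is played by a pair of random distributions.

\begin{proposition}\label{prop:low}
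Suppose that $\eps\ll\delta\le1$ and $n_1\le n\ll n_3$. Suppose also that $n\ll n_5$ (Case 1) or $n\ll n_4$ (Case 2). Then every test on $\lceil n/2\rceil$ observations with power at least $2/3$ has size at least $\exp(-L^Cb)$, for an absolute constant $C$.
\end{proposition}

We now describe the construction. Put
\[
\rho=4\delta^2/d,\qquad\ell=\lceil3L\rceil,\qquad u=\eps n/L^4,\qquad r_0=L^7q .
\]
We shall see that $q\ll1$, so $r_0\le1$. There are signed measures $\sigma$ on $[0,r_0]$ and $\sigma'$ on $[0,1]$ such that, for $0\le j\le\ell$,
\begin{align}
\int r^j\,d\sigma&=\mathbb I\{j=1\},&\|\sigma\|&\le2\ell^2/r_0,\label{eq:s1}\\
\int r^j\,d\sigma'&=\mathbb I\{j\ge2\}\,u\int r^j\,d|\sigma|,&\|\sigma'\|&\le4\ell^6ur_0 .\label{eq:s2}
\end{align}
Here $\|\cdot\|$ is the total variation norm. To obtain them, apply the Hahn--Banach theorem to the functionals
\[
P\mapsto P'(0),\qquad P\mapsto u\int\big(P(r)-P(0)-rP'(0)\big)\,d|\sigma|
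\]
on polynomials of degree at most $\ell$. The norm bounds follow from Markov's inequality $\sup|P'|\le(2\ell^2/c)\sup|P|$ on $[0,c]$.

The contamination is carried by \emph{atoms}. Atom $a$ has a location $x_a$, a rate $r_a$ and a real label $y_a$. It appears in the sample a Poisson$(r_a)$ number of times. The locations are i.i.d.\ $\clN(0,I)$, independent of the rates and labels. Atoms \emph{of type} $\beta$ have rates forming a Poisson process of intensity $e^r\,d\beta(r)$. The number of them that appear exactly $j$ times is then Poisson with mean $\int r^j\,d\beta/j!$. We use three kinds of atoms.

\begin{itemize}
\item \emph{Active} atoms have type $u|\sigma|$. The label at rate $r$ is $y_0g$, where $g$ has density
\[
\varphi(g)\Big(1-\frac{d\sigma}{d|\sigma|}(r)\,h(g)\Big),\qquad h(g)=\operatorname{sign}(g)\,\mathbb I\{|g|\le1\},
\]
and $\varphi$ is the standard normal density. The scale $y_0$ is fixed by $uy_0\int gh\varphi=n/2$, so it is of order $L^4/\eps$.
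\item \emph{Padding} atoms, used in Case 1, have type $u$ times the point mass at $1$. Their label is $0$.
\item \emph{Matching} atoms, used in Case 2, have labels $\clN(0,y_0^2)$. Their type is the negative part $\sigma'_-$ after the change, and the positive part $\sigma'_+$ before it.
\end{itemize}

In Case 1 put $\bar m=0$. In Case 2 let $\bar m$ be the expected number of post-change atoms that are either matching atoms, or active atoms appearing at least twice. The post-change sample is a Poisson process of intensity $n\,\clN(\mu,I)$ together with the active atoms and the padding or matching atoms. The shift is
\begin{equation}\label{eq:mu}
\mu=\rho\sum_ay_ax_a+\Big(\rho+\rho^2y_0^2\bar m-\rho^2\sum_ay_a^2\Big)^{1/2}Z_0 ,
\end{equation}
where $Z_0$ is an independent standard Gaussian vector. We set $\mu=0$ on the unlikely event that the square root is undefined.

In Case 1, the pre-change sample has the same kinds of atoms, and $\mu=0$. In Case 2 it consists of the matching atoms and a Poisson process of intensity
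\[
n\,\clN(0,I)+n_*\,\clN(w/\eta,I),\qquad w=\rho\sum_ay_ax_a,\quad n_*=u\int r\,d|\sigma|,\quad\eta=\frac{n_*}{n+n_*}.
\]

The purpose of (\ref{eq:s1}) is that only those atoms which appear exactly once lean against $\mu$ on average. The repeated atoms still carry labels of unusual variance. In Case 1 they are lost among the padding. In Case 2 the pre-change law imitates them.

\section{Some examples}\label{sec:ex}

\subsection{Five regimes}

Take $b=1$ and $\delta^2\le\eps$, and write $a=\delta/\eps$. Table \ref{tbl:1} shows that, as the dimension grows, each of the five terms governs the delay in turn. The table is unchanged, up to logarithmic factors, when $1/\alpha$ is polynomial in $d/\eps$.

\begin{table}[h]
\centering
\caption{Order of $n^\circ$ for $b=1$ and $\eps<\delta\le\sqrt\eps$.}\label{tbl:1}
\begin{tabular}{|c|c|}
\hline Range of $d$ & Order of $n^\circ$\\ \hline
$d\le a^{4/3}\eps^{-2}$ & $\sqrt d/\delta^2$\\
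$a^{4/3}\eps^{-2}\le d\le a^3\eps^{-2}$ & $\eps d^{4/5}/\delta^{12/5}$\\
$a^3\eps^{-2}\le d\le a\eps^{-3}$ & $d\eps^2/\delta^3$\\
$a\eps^{-3}\le d\le a^4\eps^{-3}$ & $(d\eps)^{2/3}/\delta^{8/3}$\\
$a^4\eps^{-3}\le d$ & $d\eps^3/\delta^4$\\ \hline
\end{tabular}
\end{table}

\subsection{Comparison of contamination models}

Table \ref{tbl:2} compares Theorem \ref{thm:test} with the rates quoted in the introduction. In the first two rows, Huber's model lies strictly between the previous lower bound and the oblivious rate. In the last row it is as hard as the oblivious model.

\begin{table}[h]
\centering
\caption{Sample complexity at constant error, up to logarithmic factors.}\label{tbl:2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline $\eps$ & $\delta$ & Lower bound of \cite{chlln} & Huber & Oblivious & Adaptive\\ \hline
$d^{-2/5}$ & $d^{-3/10}$ & $d^{11/10}$ & $d^{28/25}$ & $d^{6/5}$ & $d^{7/5}$\\
$d^{-1/3}$ & $d^{-1/4}$ & $d$ & $d^{13/12}$ & $d^{10/9}$ & $d^{4/3}$\\
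$d^{-1/5}$ & $1$ & $d^{1/2}$ & $d^{8/15}$ & $d^{8/15}$ & $d^{3/5}$\\ \hline
\end{tabular}
\end{table}

\subsection{Cost of robustness}

Without contamination the delay is of order $n_1$. The cost of robustness, in the sense of a ratio of delays as in \cite{uvm}, is therefore $n^\circ/n_1$ up to logarithmic factors. Comparing the terms shows that it is polylogarithmic exactly when, up to such factors,
\[
b\ \ge\ d\,\min\{\eps^4/\delta^4,\ \eps^{10/3}/\delta^{4/3}\}.
\]
The first-order delay $b/\delta^2$ is reached only when $b$ is of order $d$.

\section{Conclusion}\label{sec:concl}

We have determined, up to logarithmic factors, the minimax delay for detecting a Gaussian mean shift of unknown direction under Huber contamination. The result holds uniformly in the dimension and the false alarm rate. It also gives the sample complexity of mean testing in Huber's model.

Three questions remain. We have not tried to find the powers of $L$. We do not know the minimax delay when only the mean time to false alarm is constrained. Finally, our tests search over subsets of the data. The low-degree lower bound in \cite{chlln} suggests that polynomial-time tests need $d\eps^2/\delta^4$ observations even in Huber's model.

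\appendix

\subsection{Proof of Lemma \ref{lem:rows}}

An $r\times r'$ standard Gaussian matrix has norm at most $\sqrt r+\sqrt{r'}+t$, except with probability $e^{-t^2/2}$. There are $e^{O(kL)}$ small sets, and $k\ge Lb$. Hence, for large $C_0$, it is typical that
\begin{equation}\label{eq:good}
|B|\le k,\qquad\|G_J\|\le\sqrt D,\qquad\|G_J\Pi\|\le\theta
\end{equation}
for all small $J$. Here $\Pi$ projects onto the span of $\mu$ and the rows of $X'_{J'}$ and $G'_{J'}$, where $X'$ is another batch and $J'$ is any small set. The first bound is Chernoff's, and the last is obtained by conditioning on the other batch. We assume (\ref{eq:good}) for all batches.

The choice $W=B^c$ is admissible, so trimming succeeds. The matrix $E$ vanishes outside $J_0=B\cup W^c$, and $\|E\|\le\|\tX_{J_0}\|+\|G_{J_0}\|\le2\sqrt D$. Together with (\ref{eq:good}) this gives
\begin{equation}\label{eq:U}
|U|\lle\sqrt{kD},\qquad|G_JU'|\lle k\sqrt D\quad\text{for all small }J .
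\end{equation}

The choice $(Q,Q')=(B,B')$ is admissible in block deletion. Indeed, a $k\times k$ submatrix with this block removed is a sum of two pieces, one with uncontaminated rows and one with uncontaminated columns. Each has norm at most $\theta\sqrt D$ by (\ref{eq:good}).

Let $M^B$ and $M^Q$ be the matrices produced by this choice and by the actual one. Then $M^Q-M^B$ is the $B\times B'$ block of $M^Q$ minus the $Q\times Q'$ block of $M^B$. So their row sums differ by a vector supported on $B\cup Q$, of norm at most $4\theta\sqrt{kD}$.

The row sums of $M^B$ are $\tX S'$, with $\tX_B(\tX'_{B'})^{\top}\one$ subtracted in the rows $B$. We have
\[
\tX S'=GS'+E(n\mu+\sqrt n\,\xi')+EU',\qquad U'=(\tX'_{B'})^{\top}\one-(G'_{J_0'})^{\top}\one .
\]
The remainder therefore consists of $-G_{J_0}U'$ in the rows $J_0$, and $-\tX_B(G'_{J_0'})^{\top}\one$ in the rows $B$. Both have norm $\lle k\sqrt D$, by (\ref{eq:good}) and (\ref{eq:U}). \qed

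\subsection{Proof of Proposition \ref{prop:mean}}

We use two typical bounds repeatedly. If a standard Gaussian $\xi$ is independent of a vector $x$, then $|\ip\xi x|\lle\sqrt b\,|x|$. If it is independent of a matrix $M$ of rank $r$, then $|M\xi|\lle\|M\|\sqrt{r+b}$.

Let $\mu=0$ or $\delta\le|\mu|\le2\delta$. By Lemma \ref{lem:rows},
\[
\one^{\top}z=\ip{n\mu+\sqrt n\,\xi}{n\mu+\sqrt n\,\xi'+U'}+\ip U{n\mu+\sqrt n\,\xi'}+\one^{\top}R .
\]
Since $\xi$ is independent of $(\xi',U')$ and $\xi'$ is independent of $U$, typically
\begin{equation}\label{eq:T}
\big|\one^{\top}z-n^2|\mu|^2-n\ip\mu{U+U'}\big|
\lle n^{3/2}\delta\sqrt b+n\sqrt{b(d+b)}+\sqrt{nbkD}+k^{3/2}\sqrt D .
\end{equation}
Now $k\lle\eps n$ and $D\lle d+\eps n$. The first three terms are $\ll n^2\delta^2$ because $n\gg n_1$ and $\eps\le\delta$. So is the last, because $n\gg n_2$ and $\eps\ll\delta$. In particular the right side is at most $n^2\delta^2/8$, which proves the bound on the size.

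For $\mu\ne0$ put $v=\mu/|\mu|$. Call a batch \emph{masked} if $\ip Uv<-n\delta/4$. If neither batch is masked, (\ref{eq:T}) gives $\one^{\top}z\ge3n^2\delta^2/8$ and the test rejects. If $n\gg d\eps/\delta^2$, then $|U|\lle\sqrt{\eps nd}+\eps n\ll n\delta$, so typically no batch is masked. \qed

\subsection{Proof of Proposition \ref{prop:var}}

Under the hypotheses, $b\le d$, $D\lle d$, and typically $|S'|,|S''|\lle\sqrt{nd}$. Put
\[
s=n|E\mu|,\qquad\beta=\max\{|\ip\mu{S'}|,|\ip\mu{S''}|\},\qquad\varrho=n|\mu|\sqrt k+\sqrt{ndb}+k\sqrt d .
\]
We first show that typically
\begin{equation}\label{eq:V}
|V-s^2|\lle s\varrho+\varrho^2+n\beta^2+n^{3/2}d\sqrt b .
\end{equation}

Write $z'=z(X,X')=GS'+nE\mu+R'+\sqrt nE\xi'$, and similarly for $z''$. On the rows $J_0$, each summand other than $nE\mu$ has norm $\lle\sqrt{nkd}$. Since $\xi'$ is independent of $E$ and $z''$,
\[
|\ip{\sqrt nE\xi'}{z''}|=\sqrt n\,|\ip{\xi'}{E^{\top}z''}|\lle\sqrt{ndb}\,(s+\sqrt{nkd}),
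\]
which is covered by (\ref{eq:V}). The same argument then removes $\sqrt nE\xi''$. We are left with
\[
\ip{GS'+nE\mu+R'}{GS''+nE\mu+R''}-n\ip{S'}{S''}.
\]

Let $x$ be independent of $\xi'$ and supported on a small set. Splitting $S'=n\mu+\sqrt n\,\xi'+U'$ and using (\ref{eq:good}) and (\ref{eq:U}) gives $|\ip x{GS'}|\lle\varrho|x|$. Apply this to $x=nE\mu$ and $x=R''$, and symmetrically to $GS''$. Since $|R'|,|R''|\lle\varrho$, all the cross terms are $\lle s\varrho+\varrho^2$.

Finally, condition on $S'$ and $S''$, which are independent of $G$. The quantity $\ip{GS'}{GS''}-n\ip{S'}{S''}$ is the sum of three parts:
\begin{itemize}
\item the term $n\ip\mu{S'}\ip\mu{S''}$;
\item two Gaussian terms, typically $\lle\beta n\sqrt{db}\le n\beta^2+ndb$;
\item a sum of $n$ centered products of Gaussians, typically $\lle|S'||S''|\sqrt{nb}\lle n^{3/2}d\sqrt b$ by Bernstein's inequality.
\end{itemize}
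This proves (\ref{eq:V}).

We have $s_0^2\gge n^3\delta^4/\eps$. The conditions $\eps\ll\delta$, $n\gg n_2$ and $n\gg n_3$ give
\[
\varrho^2+n^{3/2}d\sqrt b\ll s_0^2 .
\]
If $\mu=0$, then $s=\beta=0$, so typically $|V|\ll s_0^2$. This bounds the size.

Let $\delta\le|\mu|\le2\delta$. Typically the mean test rejects or some batch is masked. A masked batch has $|Ev|\ge|\ip Uv|/\sqrt{2k}$, and hence $s\ge s_0$. Consider the value of $V$ for which $X$ is the batch with the largest $s$. Then $|\ip\mu{U'}|\le\sqrt{2k}\,s/n$, and likewise for $U''$. Therefore
\[
n\beta^2\lle n^3\delta^4+\eps s^2\ll s^2 .
\]
By (\ref{eq:V}), $V\ge s^2/2\ge s_0^2/2$, and the test rejects. \qed

\subsection{Proof of Proposition \ref{prop:sub}}

Given $\clV$, the projected observations follow the same model in dimension at most $\min\{d,2k\}$, with shift $\Pi_{\clV}\mu$. By (\ref{eq:id}), $n\gg n_4$ gives $\delta'\gg\eps$, and hence $n\gg k\eps/\delta'^2$. Also, $n\gg n_1+n_5$ gives $n\delta'^2\gg\sqrt{kb}\ge b$. So both parts of Proposition \ref{prop:mean} apply in $\clV$, with the same $L$. This bounds the size.

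Let $\delta\le|\mu|\le2\delta$. If a batch is masked with probability at most $1/20$, the original mean test has power at least $2/3$. Suppose that this probability is larger. It then suffices to show that $|\Pi_{\clV}v|\gge q$ with probability $1-O(1/L)$. Note that $D\lle d$.

\emph{Step 1: a subpopulation that cancels the shift.} Put $f(x)=-\ip xv$ and $f_0=n\delta/(10k)$. Define a measure $H_*$ by
\[
H_*(\cdot)=\frac1n\,\Expect\big[\mathbb I\{|B|\le k\}\ \#\{i\in B\cap W:\ X_i\in\cdot\,,\ f(X_i)\ge f_0\}\big].
\]
Clearly $H_*\le\eps H$. By the trimming condition, $H_*$ is supported on $|x|^2\le D$, and
\[
\Sigma:=\int xx^{\top}dH_*\preceq(D/n)I .
\]
In a masked batch that satisfies (\ref{eq:good}),
\[
\sum_{i\in B\cap W}f(X_i)\ge n\delta/4-\theta\sqrt{2k}\ge n\delta/5 .
\]
Points with $f<f_0$ contribute at most $n\delta/10$ to this sum. Hence $\int f\,dH_*\ge\delta/250$, and $m=\int x\,dH_*$ has $|m|\ge\delta/250$.

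\emph{Step 2: two independent samples from it are correlated.} This is where we use that the outliers are identically distributed. Mark each outlier $x$ independently with probability $dH_*/(\eps\,dH)(x)$. Let $K\subset B$ and $K'\subset B'$ be the marked sets in the two batches. Write $Y(J)$ and $Y'(J)$ for the sums of the rows of $X_J$ and $X'_J$.

The vectors $Y(K)$ and $Y'(K')$ are independent, with mean $nm$ and covariance at most $n\Sigma$. Their inner product has mean $n^2|m|^2$ and variance at most
\[
n^2\operatorname{tr}\Sigma^2+2n^3m^{\top}\Sigma m\le\eps nD^2+2Dn^2|m|^2 .
\]
Since $n^2\delta^2=q\eps nd$ and $q\sqrt{\eps n}\gg1$, Chebyshev's inequality gives
\begin{equation}\label{eq:pos}
\ip{Y(K)}{Y'(K')}\ge n^2|m|^2/2
\end{equation}
with probability $1-O(1/L)$. By the matrix Chernoff bound \cite{tropp}, $\|X_K\|^2$ and $\|X'_{K'}\|^2$ are at most $LD$, except with probability $2d(e/L)^L=O(1/L)$.

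\emph{Step 3: many marked points lie in $\clV$.} By (\ref{eq:good}), the set $B$ satisfies (\ref{eq:flag}). So $F$ does too, and likewise $F'$. It follows that
\[
|\ip{Y(K\setminus F)}{Y'(K')}|+|\ip{Y(K\cap F)}{Y'(K'\setminus F')}|\le2\theta k\sqrt{LD}\ll n^2\delta^2 ,
\]
using $n\gg n_2$. With (\ref{eq:pos}) we obtain
\[
n^2|m|^2/4\le\ip{Y(K\cap F)}{Y'(K'\cap F')}\le LD\sqrt{|K\cap F|\,|K'\cap F'|}.
\]
So one of the two sets, say $K\cap F$, has size $r\gge q\eps n$. The vector $Y(K\cap F)$ lies in $\clV$ and has norm at most $\sqrt{rLD}$. Its inner product with $-v$ is at least $rf_0$. Since $f_0\gge\delta/\eps$,
\[
|\Pi_{\clV}v|^2\ge\frac{rf_0^2}{LD}\gge\frac{q\eps n\,\delta^2}{\eps^2d}=q^2 .\qquad\qed
\]

\subsection{Proof of Proposition \ref{prop:low}}

Call an event \emph{likely} if it has probability $1-O(1/L)$. Call two random matrices \emph{close} if they can be coupled so that it is likely that they have the same shape and squared Frobenius distance $\lle b$. A bounded number of such couplings can be composed. By Markov's inequality, a bound $W_2^2\lle b$ on the quadratic Wasserstein distance implies closeness.

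We use two standard facts. First, if $\Sigma,\Sigma'\succeq I/2$, then
\begin{equation}\label{eq:W}
W_2^2\big(\clN(0,\Sigma),\clN(0,\Sigma')\big)\le\|\Sigma^{1/2}-\Sigma'^{1/2}\|_F^2\le\|\Sigma-\Sigma'\|_F^2 .
\end{equation}
Second, if $P_0$ is Gaussian with covariance at most $2I$, then Talagrand's inequality \cite{tal} and Jensen's inequality give
\begin{equation}\label{eq:Tal}
W_2^2(P_1,P_0)\le4D(P_1\|P_0)\le4\log\int(dP_1/dP_0)^2\,dP_0 .
\end{equation}
Below, $Z$ is an $N\times d$ standard Gaussian matrix.

\begin{lemma}\label{lem:a}
Let $(p_i,y_i)$, $i\le N$, be independent, with $0\le p_i\le1$, $|y_i|\le\bar y$ and $\Expect y_i=0$. Given these variables, let $\Xi$ have $d$ independent $\clN(0,I+\Delta)$ columns, where $\Delta=\rho(py^{\top}+yp^{\top})$. Put $\kappa=d\rho^2N$. If $\rho N\bar y\le1/4$ and $\kappa\bar y^2\le1/12$, then
\[
W_2^2(\Xi,Z)\le C+C\kappa^2\sum_i(\Expect y_i^2)^2 .
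\]
\end{lemma}

\begin{proof}
We have $\|\Delta\|\le1/2$. The integral in (\ref{eq:Tal}) equals $\Expect\det(I-\Delta\Delta')^{-d/2}$, where the prime denotes an independent copy. Let $O$ be the $2\times2$ matrix of inner products between $(p,y)$ and $(p',y')$. Reducing to a $2\times2$ determinant gives
\[
\det(I-\Delta\Delta')=1-x+\rho^4(\det O)^2,\qquad x=2\rho^2\big(\ip p{p'}\ip y{y'}+\ip p{y'}\ip y{p'}\big).
\]
Here $|x|\le1/4$, so the integral is at most
\[
\Expect e^{d|x|}\le\Expect\exp\big(2\kappa|\ip y{y'}|+d\rho^2\ip p{y'}^2+d\rho^2\ip y{p'}^2\big).
\]
Apply H\"older's inequality to the three factors. Since $e^t\le1+t+t^2$ for $|t|\le1$,
\[
\Expect e^{6\kappa|\ip y{y'}|}\le2\exp\Big(36\kappa^2\sum_i(\Expect y_i^2)^2\Big).
\]
Given $p$, the variable $\ip p{y'}$ is sub-Gaussian with variance proxy $N\bar y^2$. Hence $\Expect e^{3d\rho^2\ip p{y'}^2}\le(1-6\kappa\bar y^2)^{-1/2}\le\sqrt2$. The third factor is bounded in the same way.
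\end{proof}

\begin{lemma}\label{lem:b}
Let $t\in\mathbb R^N$ have i.i.d.\ entries, equal to $1/\eta$ with probability $\eta\le1/L$ and to $0$ otherwise. Let $w$ be a centered Gaussian vector with covariance at most $\omega I$ and $\Expect|w|^2\le\eta^2/L$. Let $t$, $w$ and $Z$ be independent. If $N\omega\le1/8$ and $N\eta^2(N\omega)^2\lle b$, then $tw^{\top}+Z$ and $\one w^{\top}+Z$ are close.
\end{lemma}

\begin{proof}
Let $\bar t$ be the average of the $t_i$, and put $\tilde t=t-\bar t\,\one$. The event
\[
\clE=\{|w|\le\eta,\ N(\bar t-1)^2\le L/\eta\}
\]
is likely. On it, replacing $t$ by $\one+\tilde t$ moves the matrix by a squared distance at most $L\eta\le1$. Let $P_1$ be the law of $(\one+\tilde t)w^{\top}+Z$ given $\clE$. Let $P_0$ be the law of $\one w^{\top}+Z$, which is Gaussian with covariance at most $2I$.

Since $\tilde t\perp\one$, the component of the matrix along $\one$ is $\sqrt Nw$ plus standard noise in both models. Conditioning on this component gives
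\[
\int(dP_1/dP_0)^2\,dP_0=\Prob(\clE)^{-2}\,\Expect\big[\mathbb I_{\clE}\mathbb I_{\clE'}\exp(\ip{\tilde t}{\tilde t'}\ip w{w'})\big].
\]
Here $t'$ is an independent copy of $t$, and $w,w'$ are conditionally independent draws from the posterior given that component.

On $\clE\cap\clE'$ we have $|\ip w{w'}|\le\eta^2$, and $\ip{\tilde t}{\tilde t'}$ differs from $\ip{t-\one}{t'-\one}$ by at most $L/\eta$. The products $(t_i-1)(t_i'-1)$ are independent and centered. Their absolute values and their second moments are at most $\eta^{-2}$. Averaging over $t$ and $t'$ therefore bounds the integral by
\[
C\,\Expect\big[\mathbb I\{|w|\le\eta\}\exp(N\ip w{w'}^2/\eta^2)\big].
\]

By Gaussian conditioning, $w'=Mw+\xi$, where $0\preceq M\preceq N\omega I$ and $\xi$ is independent of $w$ with covariance at most $\omega I$. So $\ip w{w'}^2\le2(N\omega\eta^2)^2+2\ip w\xi^2$, and the last expectation is at most
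\[
\exp\big(2N\eta^2(N\omega)^2\big)(1-4N\omega)^{-1/2}.
\]
Now apply (\ref{eq:Tal}).
\end{proof}

\emph{Step 1: parameters.} From $n\ge n_1$, $n\ll n_3$ and (\ref{eq:id}),
\begin{equation}\label{eq:par}
n\eps^2\zeta^2\ll b\le n\eps^2\zeta=q^2\eps^2d .
\end{equation}
Thus $\zeta\ll1$. In Case 1, $q^5d\delta^2\ll b\le q^2\eps^2d$, so $q\ll1$. In Case 2, $q\ll\eps/\delta\le1$. By (\ref{eq:par}), $d\gg1$ and $\eps n\gg1$. We also record that
\[
y_0\lle1/\eps,\qquad\rho ny_0\lle q,\qquad d\rho^2ny_0^2\lle\zeta,\qquad\bar m\lle q\eps n\ll d .
\]

The total rate of the contamination has mean $O(\ell^2u)=O(\eps n/L^2)$. The sum $\rho\sum_ay_a^2$ has mean $O(\rho y_0^2(u\|\sigma\|+\|\sigma'\|))=O(1/L)$. Hence the following are likely:
\begin{itemize}
\item the total rate of the contamination is at most $\eps n$;
\item the square root in (\ref{eq:mu}) is defined, and the post-change shift has $|\mu|^2\ge2\delta^2$;
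\item the sample has between $n/2$ and $3n$ points;
\item no atom appears more than $\ell$ times, since there are $e^{O(L)}$ atoms in expectation and their rates are at most $1$.
\end{itemize}

Give each clean post-change point $(p_i,y_i)=(1,1/2)$, and each observed atom $p_i=0$ and its label. The marking theorem for Poisson processes shows that, given the multiplicities, these pairs are independent across distinct points.

By (\ref{eq:s1}), the labels of active atoms that appear $j$ times are exactly $\clN(0,y_0^2)$ for $2\le j\le\ell$. For $j=1$, their sum has mean $-n/2$, which cancels the clean points. So $\Expect y_i=0$ at every multiplicity up to $\ell$. When we apply Lemma \ref{lem:a}, we condition on the likely event that all $|y_i|\le\bar y=Ly_0$. This keeps the means at zero, because the label distributions are symmetric outside $[-y_0,y_0]$. The two hypotheses of that lemma hold since $q,\zeta\ll1$, and $\kappa\lle\eps^2\zeta$.

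We now show that the two samples, written as matrices, are close. It suffices to couple the multiplicities and the distinct points, since repetition multiplies squared distances by at most $\ell$.

\emph{Step 2: Case 1.} The multiplicities have the same law before and after the change. Before it, the distinct points are i.i.d.\ $\clN(0,I)$. After it, (\ref{eq:mu}) shows that each coordinate has covariance $\rho$ between two clean points, $\rho y_a$ between a clean point and atom $a$, and $0$ between two atoms. So the distinct points form the matrix $\Xi$ of Lemma \ref{lem:a}.

A point seen once has $\Expect y_i^2\lle1/\eps$. Because of the padding, a point seen $j\ge2$ times is active with probability at most $2\ell^2r_0^{j-1}\lle q$. It therefore has $\Expect y_i^2\lle q/\eps^2$. It is likely that there are at most $\eps n$ such points. Hence
\[
\kappa^2\sum_i(\Expect y_i^2)^2\lle n\eps^2\zeta^2+\eps nq^2\zeta^2\ll b
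\]
by (\ref{eq:id}), and the samples are close.

\emph{Step 3: Case 2.} Set aside all matching atoms, including unobserved ones, and all active atoms that appear at least twice. Call this collection $\mathcal R$. By (\ref{eq:s2}), for each $0\le j\le\ell$, the number of its members with multiplicity $j$ has the same Poisson law before and after the change. In both samples their locations are i.i.d.\ $\clN(0,I)$ and their labels are i.i.d.\ $\clN(0,y_0^2)$. The remaining observations are distinct, and in both samples their number $N$ is Poisson$(n+n_*)$.

Couple $N$ and the multiplicities and locations in $\mathcal R$ to be equal, and condition on them. Put $w=\rho\sum_{\mathcal R}y_ax_a$. It is a centered Gaussian vector with covariance $\rho^2y_0^2\sum_{\mathcal R}x_ax_a^{\top}$. It is likely that this matrix has rank $m\lle q\eps n$ and eigenvalues $\omega_l\le\omega:=9\rho^2y_0^2d\lle\zeta/n$. Then
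\[
\Expect|w|^2\le m\omega\lle q\eps\zeta=\delta^2q^2\ll\eps^2 ,
\]
where the last step is the hypothesis $n\ll n_4$. By (\ref{eq:s1}), $u\le n_*\le2\ell^2u$, so $\eps\lle\eta\le\eps$.

Before the change, the remaining observations form the matrix $tw^{\top}+Z$ of Lemma \ref{lem:b}. Its hypotheses hold by the bounds above and (\ref{eq:par}). So this matrix is close to $\one w^{\top}+Z$.

After the change, condition also on the labels. By (\ref{eq:mu}), the remaining observations have mean $pw^{\top}$ and independent columns with covariance
\[
I+\Delta+\rho^2\Big(y_0^2\bar m-\sum_{\mathcal R}y_a^2\Big)pp^{\top}.
\]
The bracket has mean zero and variance $3y_0^4\bar m$, so it is likely to be $\lle y_0^2\sqrt{\bar m}$ in absolute value. By (\ref{eq:W}), dropping the last term changes the law by $W_2^2\lle d\rho^4n^2y_0^4\bar m\lle\zeta^2\bar m/d\ll1$.

Now integrate out $w$. In the eigenbasis of its covariance the columns are independent, and column $l$ has covariance $I+\Delta+\omega_lpp^{\top}$. It is likely that $p$ has at most $\eps n$ zeros. By (\ref{eq:W}) and (\ref{eq:par}), replacing $pp^{\top}$ by $\one\one^{\top}$ then costs
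\[
W_2^2\lle m\omega^2\cdot n\cdot\eps n\lle q\,n\eps^2\zeta^2\ll b .
\]
The result is $\one w^{\top}+\Xi$, with $\Xi$ as in Lemma \ref{lem:a} and independent of $w$. Here $\Expect y_i^2\lle1/\eps$, so $\kappa^2\sum_i(\Expect y_i^2)^2\lle n\eps^2\zeta^2\ll b$. Thus this matrix is also close to $\one w^{\top}+Z$, and the samples are close.

\emph{Step 4: from closeness to testing.} List the two coupled samples in a common random order, and keep the first $\lceil n/2\rceil$ points. Given the parameters, and given that there are enough points, these are i.i.d.\ from the normalized intensity. Replace each point $x$ by $(x+g)/\sqrt2$, with a fresh standard Gaussian $g$. By Step 1, it is likely that the resulting laws belong to $\clP_0$ and $\clP_1$.

Condition on the coupled samples before the noise is added. Let $\pi_0$ and $\pi_1$ be the conditional rejection probabilities of the test. When the squared distance is at most $L^Cb$, the Cauchy--Schwarz inequality for two Gaussian laws gives $\pi_1^2\le e^{L^Cb}\pi_0$.

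Let $\clE$ be the intersection of all the likely events. Then $\Expect[\pi_1\mathbb I_{\clE}]\ge2/3-O(1/L)\ge1/2$. The size of the test is therefore at least $\Expect[\pi_0\mathbb I_{\clE}]\ge e^{-L^Cb}/4$. \qed

\subsection{Proof of Theorem \ref{thm:test}}

\emph{Upper bound.} Let $n=\lceil L^An^\circ\rceil$. Since $L^A\le1/\eps$, we have $\log n=O(L)$. In each of the cases below the size is $O(L^2e^{-Lb})\le e^{-b}$.

Suppose first that $n^\circ\ge d\eps/\delta^2$. Replace $\eps$ by $\max\{\eps,b/n\}$, which only enlarges the classes. Since $n\gg n_1$, we have $b/n\ll\delta$ and $n\gg d(b/n)/\delta^2$. Hence Proposition \ref{prop:mean} applies.

Suppose now that $n^\circ<d\eps/\delta^2$. Then $b\le(n^\circ)^2\delta^4/d\le\eps n$, so (\ref{eq:S}) holds. The condition $\eps L^A\le\delta\le1$ gives $n\delta^2\le2d$ and $\eps n\le d$. If $n_3\le n^\circ$, Proposition \ref{prop:var} applies.

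Otherwise $n_4+n_5\le n^\circ<n_3$. Evaluate (\ref{eq:id}) at the sample size $n^\circ$. The inequalities $n_1\le n^\circ<n_3$ give $\zeta<1$, and then $n^\circ\ge n_5$ gives $q\sqrt{\eps n^\circ}\ge1$. At the sample size $n$ we therefore have $q\sqrt{\eps n}\gg1$, and Proposition \ref{prop:sub} applies.

\emph{Lower bound.} A majority vote over independent copies of a test shows that
\begin{equation}\label{eq:vote}
N^*(rb)\le CrN^*(b)\qquad\text{for }r\ge1 .
\end{equation}
So we may assume $b\ge2$. The bounds by $n_1$ and $n_2$ are known \cite{ingster,chlln}, and we recall the argument.

Let $X_i=t_i\mu+Z_i$ for $i\le n$, with $\mu$ uniform on the sphere of radius $\delta$. Let $\clE$ be an event determined by $t$, with probability at least $9/10$. By the Cauchy--Schwarz inequality, a test with power $2/3$ and size $e^{-b}$ requires
\[
M:=\Expect\big[\mathbb I_{\clE}\mathbb I_{\clE'}e^{\ip t{t'}\ip\mu{\mu'}}\big]\ge(17/30)^2e^b .
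\]
The variable $\ip\mu{\mu'}$ is bounded by $\delta^2$ and sub-Gaussian with variance proxy $\delta^4/d$. With $t=\one$ we get $\log M\le\min\{n\delta^2,\ n^2\delta^4/(2d)\}$, so $n_1\le Cn$.

Next let $t_i=1$ with probability $1-\eps$, and $t_i=-(1-\eps)/\eps$ otherwise. Take $\clE=\{|t|^2\le10n/\eps\}$. Given $t$ in $\clE$, the variable $\ip t{t'}$ is sub-Gaussian with variance proxy $5n/(2\eps^3)$. Hence $M\le2$ if $n\le n_2/4$, which is impossible. So $n>n_2/4$.

Finally, let $n=\lfloor L^{-A}\min\{n_3,\max\{n_4,n_5\}\}\rfloor$. If $n<n_1$, the bound by $n_1$ already gives $N^*(b)\gge\min\{n_3,n_4+n_5\}$. Otherwise Proposition \ref{prop:low} gives $N^*(2L^Cb)>n/2$, and (\ref{eq:vote}) gives $N^*(b)\gge n$. \qed

\subsection{Proof of Theorem \ref{thm:qcd}}

Divide time into consecutive blocks of length $N^*(b)$. Apply an optimal test to each block, and stop at the first rejection. Each block rejects with probability at most $\alpha$ under $\Prob_\infty$, so (\ref{eq:far}) holds. Each block that starts at or after $\lambda$ rejects with probability at least $2/3$, independently of the past. Hence $\mathrm{WDD}^*\le\frac52N^*(b)$. Also $J(\tau)\le\mathrm{WDD}(\tau)$ for every $\tau$.

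Conversely, let $\tau$ satisfy (\ref{eq:far}), and let $T$ be its largest Pollak delay over $\clP_0\times\clP_1$. We may assume $T\le n^\circ$. Since $\Expect_1\tau\le T$, the test that rejects when $\tau\le3T$ has power at least $2/3$. Its size is at most $3\alpha n^\circ\le\min\{3/10,\ e^{-b+O(L)}\}$, by condition (ii). This is at most $e^{-b'}$ for some $b'\ge1$ with $b'\gge b$. By (\ref{eq:vote}) and Theorem \ref{thm:test},
\[
3T\ge N^*(b')\gge N^*(b)\gge n^\circ .\qquad\qed
\]

\end{document}
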